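\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\pmreconf}{\textsc{Perfect Matching Reconfiguration}}
\newcommand{\ini}{\textup{s}}
\newcommand{\tar}{\textup{t}}
\newcommand{\reach}{\leftrightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof that Perfect Matching Reconfiguration\\ is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip changes a perfect matching along an alternating cycle of length four.
Bonamy et al.\ proved that it is PSPACE-complete to decide whether two perfect
matchings are connected by flips, even in bipartite graphs of maximum degree
five and bounded bandwidth. We give a simpler proof of this theorem. We reduce
from the same problem, nondeterministic constraint logic, but represent each
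directed edge by just two vertices, its head and its tail, so that reversing
the edge is a single flip. The construction is given by a table with two rows.
Its analysis needs neither half-reversed edges nor an enumeration of the
matchings of a gadget.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, we want to move between two solutions of a
combinatorial problem by small changes, passing only through solutions. The
complexity of this task depends on which changes are allowed. For matchings,
it is solvable in polynomial time if we move one edge at a
time~\cite{Ito11}. A perfect matching admits no such move, and the smallest
possible change replaces two of its edges. This paper concerns the hardness of
reconfiguration under that operation.

\subsection{The Perfect Matching Reconfiguration Problem}

Let $M$ be a perfect matching of a graph $G$, and let $pq,rs\in M$. If $qr$
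and $sp$ are edges of $G$, then replacing $pq,rs$ by $qr,sp$ gives another
perfect matching. This operation is called a \emph{flip}.

\begin{quote}
\pmreconf\\
\textbf{input:} A graph $G$ with two perfect matchings $M_\ini$ and $M_\tar$.\\
\textbf{question:} Can $M_\tar$ be reached from $M_\ini$ by flips?
\end{quote}

Bonamy, Bousquet, Heinrich, Ito, Kobayashi, Mary, M\"uhlenthaler and
Wasa~\cite{BBH19} showed that this problem is PSPACE-complete on bipartite
graphs of maximum degree five and bounded bandwidth.

\subsection{Related Work}

\paragraph{The Earlier Hardness Proof.}
The only previous proof we know is the one in~\cite{BBH19}. It reduces from
nondeterministic constraint logic (NCL), a problem about reversing the edges of
a directed graph~\cite{HD05,Zanden15}. It uses three gadgets: one for an edge
and one for each of the two types of vertices. Following Osawa et
al.~\cite{OSIZ18}, an edge is reversed through an intermediate ``neutral''
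state, and each gadget must have two properties called internal connectedness
and external adjacency. For two of the gadgets, these properties are read from
drawings of all their states and the flips between them; for the third, the
check is left to the reader. We keep the source problem of~\cite{BBH19} and the
general plan of simulating it locally.

\paragraph{Exchanging Items and Tokens.}
In a bipartite graph, a perfect matching is an assignment of items to agents,
and a flip is an exchange between two agents. Ito et al.~\cite{IKK22} take this
viewpoint, which we also adopt; they derive their hardness result
from~\cite{BBH19}. For a different problem, constrained colored token swapping,
Bil\`o, Leucci and Martinelli~\cite{BLM26} give a reduction from NCL in which
reversing an edge carries a token through an edge gadget, from the old head to
the new one. Our representation of an edge is similar in spirit.

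\paragraph{Sampling Random Matchings.}
Flips are the moves of the switch Markov chain; see~\cite{DJM17,KL26}.
Diaconis, Graham and Holmes~\cite{DGH01} introduced this chain and showed that
flips connect all perfect matchings of a bipartite graph in which the
neighborhoods on one side are intervals. Our gadgets have this form, so
Lemma~\ref{lem:connected} below follows from their result. We include a direct
proof.

\subsection{Our results}

We give a new proof of the hardness theorem of~\cite{BBH19}, with all of its
restrictions on the graph. The idea is that an edge consists of two tokens, a
head and a tail, and each endpoint holds one of them. A vertex keeps its tokens
in a row of four slots, chosen so that the tokens fit exactly when the
constraint at the vertex is satisfied. This simplifies the argument in three
ways.

\begin{itemize}
\item There is no edge gadget and no neutral state. Every flip either reverses
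  one edge or changes no direction, because two vertices have no tokens in
  common except those of an edge between them.
\item The states of the gadgets are never listed. One sorting argument gives
  internal connectedness for both types of vertices.
\item The graph is bipartite by definition, and its degrees can be read from
  the table that defines it.
\end{itemize}

As in~\cite{BBH19}, the only external results used are Savitch's theorem and
the hardness of NCL on graphs of bounded bandwidth.

\subsection{Notation}

All graphs are finite and simple. A graph has \emph{bandwidth} at most $\beta$
if its vertices can be ordered so that the positions of any two adjacent
vertices differ by at most $\beta$. We write $M\reach M'$ if the perfect
matching $M'$ can be reached from $M$ by zero or more flips.

We call the vertices on the two sides of our bipartite graph \emph{slots} and
\emph{tokens}. A slot \emph{accepts} the tokens adjacent to it. Thus a perfect
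matching puts one accepted token in each slot, and a flip exchanges the tokens
in two slots, both of which accept both tokens.

\section{PSPACE-completeness}

\begin{theorem}[Bonamy et al.~\cite{BBH19}]\label{thm:main}
There is a constant $B$ such that \pmreconf\ is PSPACE-complete on bipartite
graphs of maximum degree five and bandwidth at most $B$.
\end{theorem}

We can guess the flips one at a time while storing only the current matching,
so the problem is in PSPACE by Savitch's theorem that
$\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Savitch70}. It remains to prove
hardness.

\paragraph{Definition of nondeterministic constraint logic.}
An \emph{NCL machine} is a $3$-regular edge-weighted graph $H$ with two types
of vertices. The edges at an \textsc{and} vertex have weights $2,1,1$, and the
edges at an \textsc{or} vertex have weights $2,2,2$. An orientation of $H$
\emph{satisfies} a vertex if the incoming edges at that vertex have total
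weight at least two. A \emph{configuration} is an orientation that satisfies
every vertex. A \emph{move} turns one configuration into another by reversing a
single edge. We use van der Zanden's strengthening of a theorem of Hearn and
Demaine~\cite{HD05}.

\begin{theorem}[van der Zanden~\cite{Zanden15}]\label{thm:ncl}
There is a constant $\beta$ for which the following problem is
PSPACE-complete: given an NCL machine $H$ of bandwidth at most $\beta$ and two
configurations $C_\ini$ and $C_\tar$, decide whether some sequence of moves
leads from $C_\ini$ to $C_\tar$.
\end{theorem}

Fix such an instance. At each vertex of $H$, give the three incident edges the
local names $a,b,c$, where $a$ has weight two. (An edge may have different
names at its two ends.) An \textsc{and} vertex is satisfied exactly when $a$ is
incoming or both $b$ and $c$ are. An \textsc{or} vertex is satisfied exactly
when at least one of $a,b,c$ is incoming.

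\paragraph{Gadgets.}
We construct a bipartite graph $G$. For each edge $e$ of $H$, create two
tokens, the \emph{head} $e^+$ and the \emph{tail} $e^-$. For each vertex $v$ of
$H$, create four slots, numbered $1,2,3,4$, and one \emph{blank} token $z_v$
accepted by all four. Join the heads and tails of the edges at $v$ to the slots
of $v$ listed in the following table. The graph $G$ has no other edges.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc|cc|cc}
\text{type of } v & a^+ & a^- & b^+ & b^- & c^+ & c^-\\ \hline
\textsc{and} & \{1,2\} & \{2\}   & \{2,3\} & \{2\}   & \{3,4\} & \{3\}\\
\textsc{or}  & \{1,2\} & \{2,3\} & \{1,2\} & \{2,3\} & \{3,4\} & \{3\}
\end{array}
\]
For each edge $e$ at $v$, one slot of $v$ accepts both $e^+$ and $e^-$. We call
it the \emph{door} of $e$ at $v$. In both rows, the door of $a$ and of $b$ is
slot $2$, and the door of $c$ is slot $3$.

Let $C$ be an orientation of $H$. We say that $v$ \emph{holds} its blank, the
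heads of its incoming edges, and the tails of its outgoing edges. Thus every
vertex holds four tokens, and every token is held by exactly one vertex. A
\emph{seating} of $v$ for $C$ is a matching in $G$ of these four tokens to the
four slots of $v$. We write a seating by listing the tokens in slots $1,2,3,4$.

Choosing one seating for $C$ at every vertex gives a perfect matching of $G$,
and we say that such a matching \emph{represents} $C$. A perfect matching
represents at most one orientation, since the slot containing $e^+$ determines
the direction of $e$.

\begin{lemma}\label{lem:seating}
Let $C$ be an orientation of $H$ and let $v$ be a vertex of $H$. Then $v$ has a
seating for $C$ if and only if $C$ satisfies $v$. In that case, for any one
outgoing edge $e$ at $v$, the seating can be chosen with $e^-$ in the door of
$e$.
\end{lemma}

\begin{proof}
Suppose that $v$ is not satisfied, so that $a$ is outgoing. If $v$ is an
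\textsc{and} vertex and $b$ is outgoing, then $a^-$ and $b^-$ both need
slot~$2$. Otherwise $v$ holds $a^-,b^+,c^-$ (\textsc{and}) or $a^-,b^-,c^-$
(\textsc{or}), and these three tokens can use only slots $2$ and $3$. Hence
there is no seating.

Suppose that $v$ is satisfied. If $a$ is incoming, use the seating
$(a^+,b^\pm,c^\pm,z_v)$, where $b^\pm$ and $c^\pm$ are the tokens of $b$ and
$c$ that $v$ holds; both are in their doors. At an \textsc{or} vertex the table
is symmetric in $a$ and $b$, so this also settles the case where $b$ is
incoming there. One case remains for each type of vertex, and we use
\[
(z_v,a^-,b^+,c^+)\ \text{ for \textsc{and}},\qquad
(z_v,a^-,b^-,c^+)\ \text{ for \textsc{or}}.
\]
Here $a^-$ is in its door. In the second seating, we can exchange $a^-$ and
$b^-$ to put $b^-$ in its door instead.
\end{proof}

\begin{lemma}\label{lem:connected}
If $M$ and $M'$ represent the same orientation, then $M\reach M'$.
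\end{lemma}

\begin{proof}
Suppose that the seatings of a vertex $v$ in $M$ and $M'$ differ. By induction,
it suffices to find a flip of $M$ between two slots of $v$ that increases the
number of slots on which $M$ and $M'$ agree.

If the slot containing $z_v$ in $M$ contains a different token $x$ in $M'$,
exchange $z_v$ and $x$. This is a flip because every slot of $v$ accepts $z_v$.

Otherwise, let $i$ be the first slot of $v$ on which the matchings differ. It
contains a token $x$ in $M$ and a token $y$ in $M'$, and neither is the blank.
Every entry of the table is one slot or two consecutive slots. As the matchings
agree before slot $i$, it follows that slot $i+1$ contains $x$ in $M'$ and $y$
in $M$. Exchange $x$ and $y$.

In both cases we have exchanged two misplaced tokens and put at least one of
them in its place.
\end{proof}

\paragraph{Reduction.}
By Lemma~\ref{lem:seating}, there are perfect matchings $M_\ini$ and $M_\tar$
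that represent $C_\ini$ and $C_\tar$. The instance $(G,M_\ini,M_\tar)$ can be
constructed in polynomial time.

A head or a tail is accepted by at most two slots at each end of its edge, and
a blank is accepted by four slots. A slot occurs at most four times in its row
of the table, with equality for slot $2$, and it also accepts one blank. Hence
$G$ has maximum degree five.

To bound the bandwidth, take an ordering of $H$ that witnesses bandwidth at
most $\beta$. Replace each vertex $v$ by a block consisting of its four slots
and the four tokens it holds in $C_\ini$. Every edge of $G$ lies within a block
or joins the blocks of two adjacent vertices of $H$. Hence $G$ has bandwidth at
most $B:=8\beta+7$.

\begin{lemma}\label{lem:correct}
Some sequence of moves leads from $C_\ini$ to $C_\tar$ if and only if
$M_\ini\reach M_\tar$.
\end{lemma}

\begin{proof}
Consider a move from $C$ to $C'$ that reverses an edge $e$, directed from $u$
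to $v$ in $C$. By Lemma~\ref{lem:seating}, there is a seating of $u$ for $C$
with $e^-$ in the door of $e$ at $u$. There is also a seating of $v$ for $C'$
with $e^-$ in the door of $e$ at $v$; replacing $e^-$ by $e^+$ turns it into a
seating of $v$ for $C$. Together with arbitrary seatings of the other vertices,
these form a perfect matching that represents $C$. Both doors accept both
tokens of $e$, so exchanging $e^+$ and $e^-$ is a flip, and its result
represents $C'$. By Lemma~\ref{lem:connected}, every matching that represents
$C$ is therefore connected by flips to every matching that represents $C'$.
Applying this to each move of a sequence from $C_\ini$ to $C_\tar$ gives
$M_\ini\reach M_\tar$. (For the empty sequence, use Lemma~\ref{lem:connected}
alone.)

Conversely, let $M$ represent an orientation $C$, and consider any flip of $M$.
If its two slots belong to the same vertex, then the result still represents
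$C$. If they belong to distinct vertices $u$ and $v$, then each of the two
tokens is accepted both at $u$ and at $v$. Since $H$ is simple, these tokens
must be the head and the tail of the edge $uv$, and the result represents $C$
with $uv$ reversed. Thus the matchings in a sequence of flips from $M_\ini$ to
$M_\tar$ represent a sequence of orientations from $C_\ini$ to $C_\tar$, in
which consecutive orientations differ on at most one edge. By
Lemma~\ref{lem:seating}, all of them are configurations. Omitting consecutive
repetitions leaves a sequence of moves.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:ncl}. \qed

\subsection*{Remarks.}

Hardness for split graphs, whose vertices can be divided into a clique and an
independent set, follows by the argument of~\cite{BBH19}.

\begin{corollary}[Bonamy et al.~\cite{BBH19}]
\pmreconf\ is PSPACE-complete on split graphs.
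\end{corollary}

\begin{proof}
Add to $G$ all edges between slots, which gives a split graph. The tokens form
an independent set containing half of the vertices, so every perfect matching
matches all slots to tokens. Hence the perfect matchings, and the flips between
them, are unchanged.
\end{proof}

The hardness result for $k$-factors in~\cite{BBH19} uses only the statement of
Theorem~\ref{thm:main}, so it can also be based on the proof above. The
extension in~\cite{BBH19} to flips on longer cycles modifies the gadgets of
that paper, and we do not reprove it here.

\section{Conclusion}

We have reproved the PSPACE-completeness of \pmreconf\ on bipartite graphs of
maximum degree five and bounded bandwidth, by a reduction in which an edge is
reversed by exchanging its head and its tail. In our graph, all tokens have
degree at most four, and degree five occurs only at slot $2$ of each vertex and
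at slot $3$ of each \textsc{or} vertex. It would be interesting to know whether
a similarly small table gives hardness for maximum degree four.

\end{document}
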